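\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Prime polyominoes and Cohen--Macaulay polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
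We characterize combinatorially the polyominoes whose ideal of inner minors is prime, and those whose coordinate ring is Cohen--Macaulay. It follows that every prime polyomino, and every polyomino with at most one hole, is Cohen--Macaulay. We also disprove the zig-zag walk conjecture and the height conjecture, and we exhibit a non-radical polyomino ideal and a prime polyomino which is not normal.
\end{abstract}
\maketitle

\section*{Introduction}
A polyomino $\Pc$ is a finite edge-connected set of unit cells in the plane. Qureshi \cite{Q} attached to it the ideal $I_\Pc$ of its inner $2$-minors and the residue class ring $K[\Pc]$. Herzog, Qureshi and Shikama \cite{HQS} proved that if $\Pc$ is balanced, then $I_\Pc$ is a prime ideal of height $|\Pc|$ with squarefree initial ideals, and $K[\Pc]$ is normal and Cohen--Macaulay. The balanced polyominoes turned out to be those without holes \cite{HS}; see \cite{QSS} for another proof that these are prime. For polyominoes with holes, primality or the Cohen--Macaulay property has been established in special families, such as rectangles with a convex hole \cite{HQ}, grid polyominoes \cite{MRR} and closed paths \cite{CN,CJN}; see the survey \cite{NQ} and the recent papers \cite{L,WG}. Two general conjectures have guided this work. Mascia, Rinaldo and Romeo \cite{MRR} showed that a prime polyomino has no zig-zag walk, and conjectured the converse. Dinu and Navarra \cite{DN} conjectured that always $\height I_\Pc=|\Pc|$, which Herzog, Hibi and Moradi \cite{HHM} proved when $I_\Pc$ is unmixed.

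In this paper we decide primality and the Cohen--Macaulay property for all finite collections of cells. Call a set $U$ of vertices closed if it contains all corners of an inner interval as soon as it contains two opposite ones. Let $d(U)$ be the number of elements of $U$ that are not the lower left corner of an inner interval with all corners in $U$. Our main result, Theorem~\ref{main}, says that over any field
\begin{align*}
K[\Pc]\text{ is Cohen--Macaulay}&\iff d(U)\le |V(\Pc)|-|\Pc|\ \text{ for all closed }U,\\
I_\Pc\text{ is prime}&\iff d(U)< |V(\Pc)|-|\Pc|\ \text{ for all closed }U\ne V(\Pc).
\end{align*}
Thus $K[\Pc]$ is Cohen--Macaulay as soon as $I_\Pc$ is prime, or unmixed, or merely of height $|\Pc|$.

Section~\ref{closed} relates closed sets to prime ideals. Sections~\ref{bundles} and~\ref{complex} construct, for every $\Pc$, a free complex of length at most $|\Pc|$ which presents $K[\Pc]$ and is exact away from the zero set of $I_\Pc$. We obtain it by reading $\Pc$ column by column and taking direct images between toric varieties of associahedra. This is in the spirit of the geometric technique of Kempf, Lascoux and Weyman \cite{W}. In Section~\ref{characterization} we deduce the main theorem and show that polyominoes with at most one hole are Cohen--Macaulay. Section~\ref{examples} shows that these results are sharp. Two holes can destroy the Cohen--Macaulay property, the height conjecture and the zig-zag walk conjecture are both false, $I_\Pc$ need not be radical, and the assertions of \cite{HQS} on normality and squarefree initial ideals do not extend to all prime polyominoes.

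\section{Closed sets and the ideal of inner minors}\label{closed}

The \emph{cell} $(c,j)$ is the unit square with lower left corner $(c,j)\in\NN^2$. Let $\Pc$ be a finite collection of cells with vertex set $V=V(\Pc)$, let $K$ be a field, and put $S=K[x_v: v\in V]$. A rectangle $[c,c']\times[j,j']$ with $c<c'$ and $j<j'$ is an \emph{inner interval} if all its cells belong to $\Pc$. Its \emph{inner minor} is $x_{cj}x_{c'j'}-x_{cj'}x_{c'j}$. The inner minors generate $I_\Pc$, and $K[\Pc]=S/I_\Pc$. A \emph{hole} of $\Pc$ is a bounded component of the complement of the union of its cells.

A set $U\subset V$ is \emph{closed} if every inner interval with two opposite corners in $U$ has all four corners in $U$. We call such an interval a \emph{$U$-interval}. Let $\ell(U)$ be the number of vertices which are the lower left corner of some $U$-interval, and put
\[
d(U)=|U|-\ell(U).
\]
In particular $d(V)=|V|-|\Pc|$. Let $\Lambda_U\subset\ZZ^U$ be the lattice spanned by the vectors $b_I=e_{cj}+e_{c'j'}-e_{cj'}-e_{c'j}$ of the $U$-intervals $I$.

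The complements of closed sets are the admissible sets of Cisto, Navarra and Veer \cite{CNV}, a notion that goes back to Herzog and Hibi \cite{HH}. The next lemma is essentially contained in \cite[Section 3]{CNV}.

\begin{Lemma}\label{strata}
For each closed set $U$, the group $\ZZ^U/\Lambda_U$ is free of rank $d(U)$. Let $\pp_U$ be the kernel of the map $S\to K[\ZZ^U/\Lambda_U]$ which sends $x_v$ to the class of $e_v$ if $v\in U$, and to $0$ otherwise.
\begin{enumerate}
\item[(a)] $\pp_U$ is a prime ideal containing $I_\Pc$, and $\dim S/\pp_U=d(U)$.
\item[(b)] If $\pp\supset I_\Pc$ is prime, then $U=\{v: x_v\notin\pp\}$ is closed and $\pp\supset\pp_U$. In particular $\pp_V$ is a minimal prime of $I_\Pc$ of height $|\Pc|$, and $\dim K[\Pc]=\max_U d(U)$.
\item[(c)] If $I_\Pc$ is prime and $U\subsetneq U'$ are closed, then $d(U)<d(U')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The intersection of two $U$-intervals with lower left corner $v$ has its anti-diagonal corners in $U$, so it is a $U$-interval. Hence there is a smallest one, $I_v$. Any other $U$-interval with lower left corner $v$ has a corner of $I_v$ in the interior of one of its sides, and so it splits into two $U$-intervals. Thus the vectors $b_{I_v}$ span $\Lambda_U$. They have distinct lexicographic leading terms $e_v$, which gives the first assertion.

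If we set $x_v=0$ for $v\notin U$, then the minors of the inner intervals that are not $U$-intervals vanish. If we also invert the remaining variables, then $K[\Pc]$ becomes $K[\ZZ^U/\Lambda_U]$. This proves (a) and (b).

If $I_\Pc$ is prime, then $I_\Pc=\pp_V$, so the $\ZZ^V/\Lambda_V$-graded components of $K[\Pc]$ have dimension at most one. The graded prime $\pp_U/I_\Pc$ is therefore generated by the variables it contains. Hence $\pp_{U'}\subsetneq\pp_U$, and (c) follows.
\end{proof}

\section{Line bundles attached to segments}\label{bundles}

This section does not involve $\Pc$. Fix $\Omega=\{0,\dots,N\}$. A \emph{segment} is a non-empty set of consecutive elements of $\Omega$. Let $B$ be a partition of $\Omega$ into segments, called \emph{blocks}, and let $\Seg(B)$ be the set of segments contained in a block.

Put $H_B=\ZZ^{\Seg(B)}$. We regard $p\in\ZZ^\Omega$ as an element of $H_B$ by setting $p(\tau)=\sum_{j\in\tau}p_j$, and we put $\Cl_B=H_B/\ZZ^\Omega$. We write $h'\succeq h$ if $h'(\tau)\ge h(\tau)$ for all $\tau\in\Seg(B)$, with equality for the blocks. For $\sigma\in\Seg(B)$ define $h_\sigma\in H_B$ by $h_\sigma(\tau)=1$ if $\sigma\subset\tau$, and $h_\sigma(\tau)=0$ otherwise.

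A \emph{family} is a finite list $a=(\sigma_1,\dots,\sigma_m)$ in $\Seg(B)$, repetitions allowed, and we put $h_a=\sum_s h_{\sigma_s}$. A \emph{placement} of $a$ is a choice of elements $j_s\in\sigma_s$. Its \emph{weight} is $\sum_s e_{j_s}\in\ZZ^\Omega$.

\begin{Lemma}\label{swap}
A vector $p\in\ZZ^\Omega$ is the weight of a placement of $a$ if and only if $p\succeq h_a$. Any two placements of the same weight are connected by a sequence of placements in which each step interchanges two entries.
\end{Lemma}

\begin{proof}
Necessity is clear. Suppose that $p\succeq h_a$. Then $p\ge0$ and $p(\Omega)=m$. Decompose a subset $J\subset\Omega$ into its maximal members of $\Seg(B)$. This shows that at most $p(J)$ of the $\sigma_s$ lie in $J$, and Hall's theorem gives the placement.

Let $j$ be minimal with $p_j>0$. Among the $\sigma_s$ containing $j$ choose one with the smallest maximum. If a placement of weight $p$ has $j_s\ne j$, then $j_t=j$ for some $t$, and $j<j_s\le\max\sigma_s\le\max\sigma_t$. So we may interchange $j_s$ and $j_t$. Thus we may assume that $j_s=j$ in both placements, and we conclude by induction on $m$.
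\end{proof}

Let $C_B$ be the polynomial ring over $K$ in variables $z_\tau$, one for each $\tau\in\Seg(B)$ that is not a block. Its monomials are the $z^e$ with $e\succeq0$, and we give $z^e$ the degree $[e]\in\Cl_B$. Let $F(h)$ be the free $C_B$-module with one generator, of degree $[h]$. It has a $K$-basis indexed by the $u\succeq h$, namely $z^{u-h}$ times the generator, and this element has degree $[u]$.

Let $X_B$ be the toric variety of the Minkowski sum of the simplices $\Delta_\sigma=\operatorname{conv}\{e_j:j\in\sigma\}$, $\sigma\in\Seg(B)$. This polytope is a product of associahedra. Its inner facet normals are the forms $p\mapsto p(\tau)$, where $\tau\in\Seg(B)$ is not a block, and its normal fan is unimodular; see \cite[Sections 7 and 8.2]{Po} and \cite{Z}. Hence $X_B$ is smooth and projective of dimension $N+1-|B|$, and its Cox ring is $C_B$. Write $D_\tau$ for the divisor of $z_\tau$, $\widetilde E$ for the sheaf of a graded module $E$, and $\Oc(h)$ for the sheaf of $F(h)$.

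The simplex $\Delta_\sigma$ is a Minkowski summand of the polytope, and the minimum of $p(\tau)$ on it is $h_\sigma(\tau)$. So $\Oc(h_\sigma)$ is generated by the sections
\[
r_{\sigma j}=z^{e_j-h_\sigma}\qquad(j\in\sigma).
\]
Consequently each $\Oc(h_a)$ is nef, and it is ample if $a$ lists all of $\Seg(B)$. Moreover
\begin{equation}\label{canonical}
\omega_{X_B}^{-1}=\Oc\Big(\sum_{W\in B}h_W+\sum_{g\in\Seg(B),\,|g|=2}h_g\Big),
\end{equation}
because the vector $(1,\dots,1)$ agrees with the function in parentheses on the blocks and exceeds it by $1$ on all other segments.

Let $B'$ be a refinement of $B$. Define $\pi^*\colon H_{B'}\to H_B$ by $(\pi^*u)(\tau)=\sum_{W\in B'}u(\tau\cap W)$, where $u(\emptyset)=0$. This map fixes $\ZZ^\Omega$ and the $h_\sigma$, and it induces an injection $\Cl_{B'}\to\Cl_B$. The polytope of $B'$ is a Minkowski summand of that of $B$, so there is a toric morphism $\pi\colon X_B\to X_{B'}$. On Cox rings it is given by $z^e\mapsto z^{\pi^*e}$, so that $r_{\sigma j}\mapsto r_{\sigma j}$. For graded modules $E'$ over $C_{B'}$ and $E$ over $C_B$ put
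\[
\pi^*E'=C_B\otimes_{C_{B'}}E',\qquad \pi_*E=\bigoplus_{\delta\in\Cl_{B'}}E_{\pi^*\delta}.
\]
The functor $\pi_*$ is exact, and $L\pi^*$ commutes with passing to sheaves.

We call a complex of graded $C_B$-modules \emph{nef} if it is quasi-isomorphic to a bounded complex $G_n\to\dots\to G_0$ whose terms are direct sums, possibly infinite, of modules $F(h_a)$. Clearly $L\pi^*$ preserves nef complexes. The next lemma will show that $\pi_*$ does so too.

\begin{Lemma}\label{split}
Let $B'$ arise from $B$ by splitting one block $W$ into a lower part $W_1$ and an upper part $W_2$, and let $g=\{\max W_1,\min W_2\}$. Let $h=h_a-\epsilon h_g$, where $a$ is a family in $\Seg(B)$ and $\epsilon\in\{0,1\}$. Then $\pi_*F(h)$ has a finite resolution by finite direct sums of modules $F(h_b)$, with $b$ a family in $\Seg(B')$. Moreover $R\pi_*\Oc(h)$ is the sheaf of $\pi_*F(h)$.
\end{Lemma}

\begin{proof}
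The module $\pi_*F(h)$ has a monomial basis indexed by the $u\in H_{B'}$ with $\pi^*u\succeq h$, and $z^e$ acts by $u\mapsto u+e$. Let $a'$ consist of the members of $a$ that do not contain $g$, and write $u=h_{a'}+w$. The segments of $\Seg(B)$ containing $g$ are the unions $\lambda\cup\rho$ of a final segment $\lambda$ of $W_1$ and an initial segment $\rho$ of $W_2$. Put $n(\lambda,\rho)=(h-h_{a'})(\lambda\cup\rho)$. This function is weakly increasing in $\lambda$ and $\rho$. The condition $\pi^*u\succeq h$ says that $w\ge0$, that $w$ vanishes on the blocks other than $W_1$ and $W_2$, and that
\begin{equation}\label{ineq}
w(\lambda)+w(\rho)\ge n(\lambda,\rho)\quad\text{for all }\lambda,\rho,\quad\text{with equality for }(W_1,W_2).
\end{equation}
So $\pi_*F(h)$ is a finite direct sum, indexed by the values of $w(W_1)$, of modules isomorphic to monomial ideals.

Call $w\ge0$ \emph{monotone} if it vanishes outside the two chains $\{\lambda\}$ and $\{\rho\}$ and is weakly increasing along each of them. A monotone $w$ has the form $h_b$: the multiplicities in $b$ are the successive differences of $w$ along the chains. For any solution $w$ put
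\[
\bar w(\lambda)=\min_{\lambda'\supset\lambda}w(\lambda'),\qquad \bar w(\rho)=\min_{\rho'\supset\rho}w(\rho'),
\]
and $\bar w=0$ elsewhere. Then $\bar w$ is monotone and $w\succeq\bar w$. Since $n$ is increasing, $\bar w$ still satisfies \eqref{ineq}. Hence the minimal generators of our monomial ideals correspond to monotone functions. Their least common multiples correspond to pointwise maxima, which are again monotone. Therefore the Taylor complexes give the required resolution.

For the last assertion we use the toric vanishing theorem: if $D$ is a nef invariant $\QQ$-divisor on a smooth complete toric variety, then $H^i(\Oc(\lfloor D\rfloor))=0$ for $i>0$. See \cite[Theorem 9.3.5]{CLS}; the proof is a convexity argument which works over any field. Choose $p\in\ZZ^\Omega$ agreeing with $h$ on the blocks, and put $q=\frac\epsilon2\sum_{j\in g}e_j$. Then $\lfloor q(\tau)\rfloor=\epsilon h_g(\tau)$. So $\Oc(h)$ is the sheaf of
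\[
\sum_\tau(p-h)(\tau)D_\tau=\lfloor D\rfloor,\qquad\text{where } D=\sum_\tau(p+q-h_a)(\tau)D_\tau .
\]
The divisor $D$ is $\QQ$-linearly equivalent to a divisor of $\Oc(h_a)$, hence nef. Thus $\Oc(h)$ has no higher cohomology. The same holds for $\Oc(h)\otimes\pi^*\Oc(h_b)$, for every family $b$ in $\Seg(B')$. Taking $\Oc(h_b)$ sufficiently ample we get $R^i\pi_*\Oc(h)=0$ for $i>0$. Finally $\pi_*F(h)$ is the module of twisted global sections of $\pi_*\Oc(h)$, so its sheaf is $\pi_*\Oc(h)$.
\end{proof}

\begin{Corollary}\label{nef}
Let $B'$ be any refinement of $B$, and let $E$ be a nef complex over $C_B$. Then $\pi_*E$ is nef, and the natural map $\widetilde{\pi_*E}\to R\pi_*\widetilde E$ is a quasi-isomorphism.
\end{Corollary}

\begin{proof}
We may assume that only one block is split. Apply Lemma~\ref{split} with $\epsilon=0$ to the terms of $E$, and take iterated mapping cones. The result is bounded, because we may replace the Taylor complexes by minimal resolutions, which are direct summands of them and have length at most $\dim C_{B'}$.
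\end{proof}

We also need a dual statement. In the derived category of quasi-coherent sheaves on $X_B$, let $\Dc_B(k)$ be the smallest class which is closed under direct sums and extensions and contains $\Oc(-h_a)[-i]$ whenever $i\ge k$ and every block of $B$ occurs in $a$.

\begin{Lemma}\label{dual}
If $B'$ refines $B$, then $R\pi_*$ maps $\Dc_B(k)$ into $\Dc_{B'}(k+|B'|-|B|)$.
\end{Lemma}

\begin{proof}
We may assume that we are in the situation of Lemma~\ref{split}. Since $R\pi_*$ commutes with direct sums, it suffices to consider $\Oc(-h_a)$ with $h_a=h_{a_0}+\sum_{W'\in B}h_{W'}$. By \eqref{canonical}, the relative canonical bundle is $\omega_\pi=\Oc(h_{W_1}+h_{W_2}-h_W-h_g)$. Hence
\[
\Oc(h_a)\otimes\omega_\pi=\Oc(h_{a_0}-h_g)\otimes\pi^*\Oc\Big(\sum_{W'\in B'}h_{W'}\Big).
\]
By Lemma~\ref{split} with $\epsilon=1$, the derived direct image of this bundle is represented by a complex $G_n\to\dots\to G_0$ of finite sums of bundles $\Oc(h_b)$, where every block of $B'$ occurs in $b$. As $\dim X_B-\dim X_{B'}=1$, Grothendieck duality gives $R\pi_*\Oc(-h_a)\cong G_\bullet^\vee[-1]$. This complex lies in $\Dc_{B'}(1)$.
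\end{proof}

\section{A free complex for the ideal of inner minors}\label{complex}

The aim of this section is the following result, on which the main theorem rests.

\begin{Theorem}\label{free}
For every finite collection of cells $\Pc$ there is a complex of finitely generated free $S$-modules
\[
G_\bullet\colon\quad 0\to G_{|\Pc|}\to\dots\to G_1\to G_0\to0
\]
such that $H_0(G_\bullet)=K[\Pc]$, and $(G_\bullet)_\pp$ is exact for all primes $\pp\not\supset I_\Pc$.
\end{Theorem}

Let $\Pc$ lie in $[0,M]\times[0,N]$. In this section we enlarge $S$ so that it has a variable $x_{cj}$ for each of the $(M+1)(N+1)$ lattice points of this rectangle. This is harmless. Setting the new variables equal to zero preserves both properties of $G_\bullet$, because a bounded exact complex of free modules splits.

Put $S_c=K[x_{bj}:b\le c]$. For $-1\le c\le M$ let $B_c$ be the partition of $\Omega$ in which $j$ and $j+1$ lie in the same block if and only if the cell $(c,j)$ belongs to $\Pc$. Thus a segment $\sigma$ with $|\sigma|\ge2$ belongs to $\Seg(B_c)$ if and only if $[c,c+1]\times\sigma$ is an inner interval. Also
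\begin{equation}\label{count}
\sum_{c=0}^M|B_c|=(M+1)(N+1)-|\Pc|.
\end{equation}
The partitions $B_{-1}$ and $B_M$ consist of singletons, so their varieties are points and their Cox rings equal $K$. Write $C$ and $X$ for the ring and the variety of the partition with the single block $\Omega$, and let $\pi_c\colon X\to X_{B_c}$ be the projection.

We define complexes $E_c$ of graded $C_{B_c}\otimes S_c$-modules by
\[
E_{-1}=K,\qquad E_c=\pi_{c*}\big((L\pi_{c-1}^*E_{c-1})\otimes_C C[y_c]\big)\quad(0\le c\le M).
\]
Here $y_c$ is a variable of degree $[h_\Omega]$, and $x_{cj}$ acts as $r_{\Omega j}y_c$. Then $E=E_M$ is a complex of $S$-modules. It is $\ZZ$-graded by the total degree in the $y_c$.

We have $F(h_a)\otimes_CC[y_c]=\bigoplus_{d\ge0}F(h_a+dh_\Omega)$. So by Corollary~\ref{nef} each $E_c$ is nef over $C_{B_c}$. In particular $H_i(E)=0$ for $i<0$. By the same corollary, the associated complexes of sheaves $\Ec_c$ on $X_{B_c}\times\Spec S_c$ satisfy
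\begin{equation}\label{recursion}
\Ec_c\cong R\pi_{c*}\big(L\pi_{c-1}^*\Ec_{c-1}\otimes_{\Oc_X}\Oc_{T_c}\big).
\end{equation}
Here $T_c\subset X\times\Spec K[x_{c0},\dots,x_{cN}]$ is the total space of the line subbundle spanned by the nowhere vanishing vector $(r_{\Omega j})_j$. The comparison map in Corollary~\ref{nef} is natural, so \eqref{recursion} respects the action of $S_c$.

\begin{Lemma}\label{support}
The homology of $E$ is finitely generated over $S$ and is supported in the zero set of $I_\Pc$.
\end{Lemma}

\begin{proof}
The varieties $X_B$ are smooth and projective, and $T_c$ is closed. So \eqref{recursion} shows that each $\Ec_c$ has bounded coherent cohomology.

It also shows that for each geometric point $(x_{cj})$ in the support of $E$ there are points $\xi_0,\dots,\xi_M$ of $X$ such that $\pi_c(\xi_c)=\pi_c(\xi_{c+1})$ and $(x_{cj})_j$ is a multiple of $(r_{\Omega j}(\xi_c))_j$. For $j\in\sigma$ we have $r_{\Omega j}=z^{h_\sigma-h_\Omega}r_{\sigma j}$. Thus $(x_{cj})_{j\in\sigma}$ is a multiple of $(r_{\sigma j}(\xi_c))_{j\in\sigma}$. If $\sigma\in\Seg(B_c)$, then the latter vector defines the same point of projective space for $\xi_c$ and for $\xi_{c+1}$. Hence all columns of an inner interval lie on one line, and its minor vanishes.
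\end{proof}

\begin{Lemma}\label{depth}
Let $\mathfrak m$ be the graded maximal ideal of $S$. Then $H^i_{\mathfrak m}(E)=0$ for $i<\dim S-|\Pc|$.
\end{Lemma}

\begin{proof}
Let $\Gamma_c$ denote the tensor product with the \v Cech complex on the variables of $S_c$. We regard $\Gamma_c\Ec_c$ as a complex of quasi-coherent sheaves on $X_{B_c}$. These functors commute with $L\pi^*$ and $R\pi_*$.

Locally on $X$ we have $\Oc_{T_c}=\Oc_X[y_c]$, and $x_{c0},\dots,x_{cN}$ generate the ideal $(y_c)$. So the local cohomology complex of $\Oc_{T_c}$ with respect to these variables is $\bigoplus_{d\ge1}\Oc(-dh_\Omega)[-1]$. By \eqref{recursion},
\[
\Gamma_c\Ec_c\cong R\pi_{c*}\Big(L\pi_{c-1}^*\Gamma_{c-1}\Ec_{c-1}\otimes\bigoplus_{d\ge1}\Oc(-dh_\Omega)[-1]\Big).
\]
If $\Gamma_{c-1}\Ec_{c-1}\in\Dc_{B_{c-1}}(k)$, then the complex in parentheses lies in $\Dc_{\{\Omega\}}(k+1)$. Lemma~\ref{dual} then gives $\Gamma_c\Ec_c\in\Dc_{B_c}(k+|B_c|)$. Starting from $K\in\Dc_{B_{-1}}(0)$ and using \eqref{count}, we get $\Gamma_ME\in\Dc_{B_M}(\dim S-|\Pc|)$. Since $X_{B_M}$ is a point, the assertion follows.
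\end{proof}

\begin{Lemma}\label{hzero}
$H_0(E)=K[\Pc]$.
\end{Lemma}

\begin{proof}
Put $A_c=H_0(E_c)$. Since the $E_c$ have no negative homology, $A_c$ is the algebra given by
\[
A_{-1}=K,\qquad A_c'=(\pi_{c-1}^*A_{c-1})[y_c],\qquad A_c=\pi_{c*}A_c'.
\]
Let $A_c^\circ$ be the common component of degree $0$ of $A_c$ and $A'_c$. It is an $S_c$-algebra, and $A_M^\circ=A_M$.

Let $[b,c]\times\sigma$ be an inner interval. The element $\xi=z^{h_\sigma-h_\Omega}y_b\in A_b'$ has degree $[h_\sigma]$, and $\sigma$ belongs to $\Seg(B_b),\dots,\Seg(B_{c-1})$. So $\xi$ defines an element of each of $A_b,A'_{b+1},\dots,A'_c$, and there $x_{bj}=r_{\sigma j}\xi$ for $j\in\sigma$. Likewise $x_{cj}=r_{\sigma j}\xi'$ with $\xi'=z^{h_\sigma-h_\Omega}y_c$. Hence the inner minors vanish in $A_M$.

For $\eta\in A_c$ of degree $[h_a]$ and $p\in\ZZ^\Omega$ with $p\succeq h_a$, put $\eta_p=z^{p-h_a}\eta\in A_c^\circ$. We construct inductively $K$-linear maps $f_c\colon A_c^\circ\to K[\Pc]$ with the following properties.
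\begin{enumerate}
\item[(i)] The map $S_c\to A_c^\circ$ is surjective, and its composition with $f_c$ is the natural map.
\item[(ii)] If $[c,c']\times\sigma$ is an inner interval and $\xi\in A_c$ has degree $[h_\sigma]$, then
\[
f_c(\xi_{e_i})x_{c'j}=f_c(\xi_{e_j})x_{c'i}\qquad\text{for all } i,j\in\sigma.
\]
\end{enumerate}
For $c=M$, property (i) completes the proof. The case $c=-1$ is trivial. Suppose that $f=f_{c-1}$ has been constructed. For $q\in\NN^\Omega$ write $x_c^q=\prod_jx_{cj}^{q_j}$.

\smallskip
\emph{Claim.} Let $\eta\in A_{c-1}$ have degree $[h_a]$ and fix $d\ge0$. For $p\succeq h_a$ and $q\in\NN^\Omega$ with $q(\Omega)=d$, the element $f(\eta_p)x_c^q$ depends only on $p+q$. If $[c,c']\times\sigma$ is an inner interval and $j\in\sigma$, then $f(\eta_p)x_c^qx_{c'j}$ depends only on $p+q+e_j$.

\smallskip
We prove the second statement; for the first one omit $\sigma$. By Lemma~\ref{swap}, the triple $(p,q,j)$ comes from a placement of the family consisting of $a$, $d$ copies of $\Omega$, and $\sigma$. By the same lemma it suffices to consider the interchange of two different entries. An interchange within $a$, or among the copies of $\Omega$, does not affect $(p,q,j)$. An interchange between a copy of $\Omega$ and $\sigma$ is given by an inner minor of $\Pc$.

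Suppose that the entry $i$ of a member $\rho$ of $a$ is interchanged with the entry $k$ of a copy of $\Omega$ or of $\sigma$. Put $(\tau,c'')=(\rho,c)$ in the first case and $(\tau,c'')=(\rho\cap\sigma,c')$ in the second. Then $i,k\in\tau$. Since $\rho\in\Seg(B_{c-1})$, the interval $[c-1,c'']\times\tau$ is inner. Moreover $p-e_i+h_\tau\succeq h_a$. The element $\xi=z^{p-e_i+h_\tau-h_a}\eta$ has degree $[h_\tau]$ and satisfies $\xi_{e_i}=\eta_p$ and $\xi_{e_k}=\eta_{p-e_i+e_k}$. So (ii) for $c-1$ shows that the value does not change. This proves the claim.

\smallskip
Since $E_{c-1}$ is nef, $A_{c-1}$ has a presentation $F_1\to F_0\to A_{c-1}\to0$ by sums of modules $F(h_a)$. Let $\eta^s\in A_{c-1}$ be the images of the generators of $F_0=\bigoplus_s F(h_{a_s})$. Then $A'_c$ is the cokernel of $(\pi_{c-1}^*F_1)[y_c]\to(\pi_{c-1}^*F_0)[y_c]$. The degree $0$ part of the target has a monomial basis $\langle s,d,w\rangle$, where $d\ge0$ and $w\in\ZZ^\Omega$ satisfies $w\succeq h_{a_s}+dh_\Omega$. By Lemma~\ref{swap} we can write $w=p+q$ with $p\succeq h_{a_s}$, $q\in\NN^\Omega$ and $q(\Omega)=d$. Then $\langle s,d,w\rangle$ maps to $\eta^s_px_c^q\in A_c^\circ$. This shows that $S_c\to A_c^\circ$ is surjective. By the claim we may define
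\[
\Phi\langle s,d,w\rangle=f(\eta^s_p)x_c^q.
\]

We check that $\Phi$ vanishes on the relations. The generator of a summand $F(h_b)$ of $F_1$ gives a relation
\[
\sum_m\lambda_m z^{t_m+h_b-h_{a_{s(m)}}}\eta^{s(m)}=0\qquad(\lambda_m\in K,\ t_m\in\ZZ^\Omega).
\]
By Lemma~\ref{swap}, its monomial multiples of degree $0$ are the elements $\sum_m\lambda_m\langle s(m),d,p+t_m+q\rangle$ with $p\succeq h_b$, $q\in\NN^\Omega$ and $q(\Omega)=d$. We have $p+t_m\succeq h_{a_{s(m)}}$. So $\Phi$ sends such an element to $f\big(\sum_m\lambda_m\eta^{s(m)}_{p+t_m}\big)x_c^q$. This is zero, since the argument of $f$ is $z^{p-h_b}$ times the relation.

Hence $\Phi$ induces a map $f_c$ with $f_c(\alpha x_c^q)=f(\alpha)x_c^q$ for all $\alpha\in A^\circ_{c-1}$, and (i) follows. For (ii) we may assume that $\xi=z^{t+h_\sigma-h_{a_s}-dh_\Omega}y_c^d\eta^s$ with $t\in\ZZ^\Omega$. Then $\xi_{e_i}$ is the image of $\langle s,d,t+e_i\rangle$. So (ii) follows from the second part of the claim, as $(t+e_i)+e_j=(t+e_j)+e_i$.
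\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $G_\bullet$ be the minimal graded free resolution of the complex $E$. By Lemma~\ref{support} it is a bounded complex of finitely generated modules, and it is exact at the primes not containing $I_\Pc$. It starts in homological degree $0$, and $H_0(G_\bullet)=K[\Pc]$ by Lemma~\ref{hzero}. By Lemma~\ref{depth} and local duality, $H^i(\Hom_S(G_\bullet,S))=0$ for $i>|\Pc|$. If $G_n$ is the last non-zero term, then $H^n(\Hom_S(G_\bullet,S))\ne0$ by minimality and Nakayama's lemma. Hence $n\le|\Pc|$.
\end{proof}

\section{Prime and Cohen--Macaulay collections of cells}\label{characterization}

We can now prove the main result.

\begin{Theorem}\label{main}
Let $\Pc$ be a finite collection of cells, and let $K$ be any field.
\begin{enumerate}
\item[(a)] The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $K[\Pc]$ is Cohen--Macaulay;
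\item[(ii)] $I_\Pc$ is unmixed;
\item[(iii)] $\height I_\Pc=|\Pc|$;
\item[(iv)] $d(U)\le|V|-|\Pc|$ for all closed sets $U$.
\end{enumerate}
\item[(b)] $I_\Pc$ is prime if and only if $d(U)<|V|-|\Pc|$ for all closed sets $U\ne V$. In this case $K[\Pc]$ is a Cohen--Macaulay domain of dimension $|V|-|\Pc|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The implication (i)$\Rightarrow$(ii) is standard. Lemma~\ref{strata} gives (ii)$\Rightarrow$(iii), which is the result of \cite{HHM}, and also (iii)$\Leftrightarrow$(iv).

Assume (iii). We use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form: a complex $0\to G_n\to\dots\to G_0\to 0$ of finitely generated free modules is acyclic if it is acyclic at every prime $\pp$ with $\operatorname{depth}S_\pp<n$. No prime of height less than $|\Pc|$ contains $I_\Pc$. So the complex of Theorem~\ref{free} is a free resolution of $K[\Pc]$ of length $\height I_\Pc$, and (i) follows.

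(b) Necessity is Lemma~\ref{strata}(c). Conversely, if the strict inequalities hold, then $K[\Pc]$ is Cohen--Macaulay by (a). So every associated prime of $I_\Pc$ is minimal and has dimension $d(V)$. By Lemma~\ref{strata} the only such prime is $\pp_V$, which contains no variable. Hence $K[\Pc]$ embeds into its localization at the product of all variables. This localization is the domain $K[\ZZ^V/\Lambda_V]$.
\end{proof}

As an application we extend the Cohen--Macaulay property from polyominoes without holes \cite{HQS,HS}, rectangles with a convex hole \cite{HQ} and closed paths \cite{CJN} to all polyominoes with at most one hole. The argument with chords is that of Qureshi, Shibuta and Shikama \cite{QSS}, carried out in a covering space.

\begin{Corollary}\label{onehole}
If $\Pc$ is a polyomino with at most one hole, then $K[\Pc]$ is Cohen--Macaulay of dimension $|V|-|\Pc|$.
\end{Corollary}

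\begin{proof}
By \cite{HS} we may assume that there is exactly one hole. Let $\Gamma$ be the bipartite graph whose nodes are the maximal horizontal and the maximal vertical line segments made of edges of cells of $\Pc$. Its edges are the vertices of $\Pc$, each joining the two line segments through it. If the cells of $\Pc$ have $e$ edges altogether, then $\Gamma$ has $2|V|-e$ nodes. By Euler's formula $|V|-e+|\Pc|=0$, so $\Gamma$ has $|V|-|\Pc|$ nodes.

Choose a point $o$ in the hole. Let $Z$ be the preimage of the union of the cells in the universal cover of $\RR^2\setminus\{o\}$. This cover is homeomorphic to a plane, and no component of the complement of $Z$ is relatively compact. So every simple closed curve in $Z$ bounds a disc contained in $Z$. Let $\widetilde\Gamma$ be the covering graph of $\Gamma$ formed by the lifted line segments and vertices.

A chordless cycle of $\widetilde\Gamma$ traces a simple rectilinear polygon, which bounds a disc in $Z$. If the disc had a reflex corner, we could prolong a side through that corner until it meets the boundary again, and this would produce a chord. So all its angles are right angles. By the Gauss--Bonnet formula it is a rectangle, and it lies over an inner interval of $\Pc$.

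Let $U$ be closed. Orient the edges of $\Gamma$ from horizontal to vertical nodes, so that a closed walk with edges in $U$ defines a vector in $\ZZ^U$. We claim that every cycle of $\widetilde\Gamma$ whose edges lie over $U$ projects to an element of $\Lambda_U$. This is clear for length $4$. A longer cycle has a chord. A chord that cuts off a shortest arc forms a chordless cycle with this arc, hence a rectangle. Three corners of this rectangle lie over $U$, and so does the fourth. The claim follows by induction on the length.

Let the subgraph of $\Gamma$ with edge set $U$ have $m$ nodes and $k$ components. Its cycle lattice has rank $|U|-m+k$. Every element of the cycle lattice of one component is represented by a closed walk. If the winding number about $o$ is zero, then this walk lifts to a closed walk in $\widetilde\Gamma$, and the element lies in $\Lambda_U$. This is one linear condition for each component, so $\rank\Lambda_U\ge|U|-m$. Therefore $d(U)\le m\le|V|-|\Pc|$, and Theorem~\ref{main} applies.
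\end{proof}

\section{Counterexamples}\label{examples}

All collections of cells in this section are polyominoes, and $K$ is arbitrary. In the figures the symbol \texttt{\#} marks a cell of $\Pc$, and the lower left position is the cell $(0,0)$. We begin by showing that the height conjecture of \cite{DN} fails and that Corollary~\ref{onehole} is sharp.

\begin{Proposition}\label{height}
For every $k\ge2$ there is a polyomino $\Pc$ with $k$ holes such that $\height I_\Pc\le|\Pc|-k+1$. In particular $K[\Pc]$ is not Cohen--Macaulay.
\end{Proposition}

\begin{proof}
Put $n=2k+1$. From the square $[0,n+2]^2$ remove the four corner cells and the cells $(2i,2i)$ for $1\le i\le k$. Then $|\Pc|=n^2+4n-k$ and $|V|=(n+1)^2+4(n+1)$, so $d(V)=2n+5+k$.

Let $U$ consist of the $4(n+1)$ vertices of $\Pc$ on the boundary of the square. No inner interval touches two perpendicular sides of the square, so $U$ is closed. The minimal $U$-intervals are the $n-k$ complete rows and the $n-k$ complete columns of cells. Hence $d(U)=2n+4+2k=d(V)+k-1$. Now apply Lemma~\ref{strata} and Theorem~\ref{main}.
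\end{proof}

A \emph{zig-zag walk} \cite{MRR} is a sequence $I_1,\dots,I_m$ of distinct inner intervals, with indices taken modulo $m$, such that $I_i$ has the pairs of opposite corners $\{v_i,z_i\}$ and $\{u_i,v_{i+1}\}$ and
\begin{enumerate}
\item[(Z1)] $I_{i-1}\cap I_i=\{v_i\}$ for all $i$;
\item[(Z2)] $v_i$ and $v_{i+1}$ lie on a common edge interval of $\Pc$;
\item[(Z3)] for $i\ne j$, no inner interval contains both $z_i$ and $z_j$.
\end{enumerate}
According to \cite[Conjecture 4.6]{MRR}, a polyomino without zig-zag walks should be prime.

\begin{figure}[htbp]
\centering
\begin{minipage}{4.2cm}
\begin{verbatim}
.#######.#######.
##.....###.....##
#....###.###....#
##.###.....###.##
.###.#######.###.
\end{verbatim}
\end{minipage}
\caption{Not prime, but without zig-zag walks}\label{figzig}
\end{figure}

\begin{Theorem}\label{zigzag}
The polyomino $\Pc$ of Figure~\ref{figzig} has no zig-zag walk, and $I_\Pc$ is not prime.
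\end{Theorem}

\begin{proof}
The polyomino has $52$ cells and is symmetric under $(x,y)\mapsto(17-x,y)$. It contains no $2\times2$ square of cells, so every inner interval has width or height one. Let $U$ be the complement of the $40$ vertices
\[
\{1,\dots,16\}\times\{1,4\}\ \cup\ \{1,2,15,16\}\times\{2,3\}.
\]
These vertices meet each maximal inner interval either in one long side or in a union of cross edges, so $U$ is closed. The lower left corners of $U$-intervals are $(x,0)$ for $x=3,5,11,13$, $(x,2)$ for $x=5,6,7,9,10,11$, and $(x,3)$ for $x=7,9$. Thus $\height\pp_U=40+12=|\Pc|=\height\pp_V$, and $I_\Pc$ is not prime.

Suppose that there is a zig-zag walk. By (Z1), the intervals $I_{i-1}$ and $I_i$ lie in opposite quadrants at $v_i$. Call a vertex \emph{positive} if the cells to its north-east and south-west belong to $\Pc$, and \emph{negative} if those to its north-west and south-east do. No vertex is both. Since $v_i$ and $v_{i+1}$ are adjacent corners of $I_i$, the $v_i$ are alternately positive and negative.

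The vertices $(5,2),(6,2),(7,3),(8,3)$ are positive. At each of them, all inner intervals in one of the two relevant quadrants lie in $J=[5,8]\times[2,3]$, and $J$ contains no negative vertex. So neither these four vertices nor their mirror images occur among the $v_i$. The remaining positive and negative vertices form the following ten sets $Y_k$, which are negative for odd $k$ and positive for even $k$.
\[
\begin{array}{c|l|l}
k&Y_k&J_k\\ \hline
1&(1,1),(2,1),(1,2)&{[1,4]\times[0,1]}\\
2&(3,1),(4,1)&{[3,6]\times[1,2]}\\
3&(5,1),(6,1)&{[5,12]\times[0,1]}\\
4&(11,1),(12,1)&{[11,14]\times[1,2]}\\
5&(13,1),(14,1)&{[13,16]\times[0,1]}\\
6&(15,1),(16,1),(16,2)&{[16,17]\times[1,4]}\\
7&(16,3),(16,4),(15,4)&{[9,16]\times[4,5]}\\
8&(9,4),(10,4)&{[7,10]\times[3,4]}\\
9&(7,4),(8,4)&{[1,8]\times[4,5]}\\
10&(1,4),(2,4),(1,3)&{[0,1]\times[1,4]}
\end{array}
\]
The only maximal inner intervals meeting more than one of these sets are the $J_k$, and $J_k$ meets exactly $Y_k$ and $Y_{k+1}$, with indices modulo $10$. So each $I_i$ lies in some $J_k$. Two consecutive intervals cannot lie in the same $J_k$, since they lie in opposite quadrants. Hence the walk never turns back, and it runs through all the $Y_k$ in cyclic order. By symmetry we may assume that $k$ increases.

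The step from $Y_2$ to $Y_3$ has $z_i\in\{(5,2),(6,2)\}$, and the step from $Y_8$ to $Y_9$ has $z_j\in\{(7,3),(8,3)\}$. Both vertices lie in $J$, contradicting (Z3).
\end{proof}

The vertices $z_i$ and $z_j$ found in this proof are opposite corners of an inner interval. So the conjecture remains false if (Z3) is weakened to forbid only that situation.

In the last two proofs we use the following remark. If an inner interval has a side with end points $v,w$, and the variables at its other two corners are inverted, then $x_w$ is $x_v$ times a Laurent monomial in the inverted variables. We say that $v$ \emph{slides} to $w$.

\begin{figure}[htbp]
\centering
\begin{minipage}[b]{3.5cm}
\begin{verbatim}
.#.#.
##.##
#.#.#
#####
##.##
.###.
\end{verbatim}
\end{minipage}
\begin{minipage}[b]{3.5cm}
\begin{verbatim}
.##..###..##.
##.###.###.##
#...#...#...#
#...##.##...#
#....#.#....#
##..##.##..##
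.####...####.
\end{verbatim}
\end{minipage}
\caption{Not radical (left); prime but not normal (right)}\label{figtwo}
\end{figure}

\begin{Proposition}\label{radical}
For the polyomino $\Pc$ on the left of Figure~\ref{figtwo}, the ideal $I_\Pc$ is not radical.
\end{Proposition}

\begin{proof}
Let $Y=\{1,\dots,4\}\times\{1,\dots,5\}$, and let $R$ be obtained from $K[\Pc]$ by inverting the $x_v$ with $v\notin Y$. Any two vertices of $Y$ are connected by slides inside the intervals $[0,1]\times[1,5]$, $[1,2]\times[0,3]$, $[1,2]\times[4,6]$, their mirror images, and $[2,3]\times[0,1]$. So for $v\in Y$ we have $x_v=\mu_vx_{11}$, where $\mu_v$ is a Laurent monomial in the inverted variables. The minor of the cell $(2,3)$ gives $x_{11}^2w=0$, where $w=\mu_{23}\mu_{34}-\mu_{24}\mu_{33}$. Hence $x_{11}w$ is nilpotent.

Put $\lambda(x,y)=1$ if $x\ge3$ and $y\ge4$, and $\lambda(x,y)=0$ otherwise. Map $x_v$ to $t^{\lambda(v)}\varepsilon$ for $v\in Y$, and to $t^{\lambda(v)}$ for $v\notin Y$, in the ring $K[t^{\pm1}][\varepsilon]/(\varepsilon^2)$. The two terms of any inner minor receive the same power of $\varepsilon$. They receive the same power of $t$ unless the interval contains the cell $(2,3)$. In that case all its corners lie in $Y$, and both terms map to zero. So we obtain a homomorphism defined on $R$. It sends $\mu_v$ to $t^{\lambda(v)}$, and $x_{11}w$ to $(t-1)\varepsilon\ne0$. Thus $R$ is not reduced, and neither is $K[\Pc]$.
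\end{proof}

\begin{Proposition}\label{normal}
For the polyomino $\Pc$ on the right of Figure~\ref{figtwo}, the ring $K[\Pc]$ is a Cohen--Macaulay domain which is not normal. In particular $I_\Pc$ has no squarefree initial ideal.
\end{Proposition}

\begin{proof}
The polyomino is symmetric under $(x,y)\mapsto(13-x,y)$. Removing the cells $(3,5)$ and $(9,5)$ leaves a polyomino without holes, which is prime by \cite{HS,QSS}. Let $\Qc$ be obtained from $\Pc$ by removing the cell $(3,5)$, and possibly also the cell $(9,5)$. We show that if $\Qc$ is prime, then so is the polyomino $\Qc^+$ obtained by putting back the cell $(3,5)$. Applying this twice, with a reflection in between, proves that $\Pc$ is prime.

The only new vertex of $\Qc^+$ is $p=(3,5)$, so $\delta=|V(\Qc)|-|\Qc|$ equals $|V(\Qc^+)|-|\Qc^+|$. Let $U\ne V(\Qc^+)$ be closed, and suppose that $d(U)\ge\delta$. The set $U_0=U\setminus\{p\}$ is closed for $\Qc$. It differs from $V(\Qc)$, since otherwise $(3,6),(4,5)\in U$ would force $p\in U$. So $d(U)\le d(U_0)+1\le\delta$, and equality holds throughout. This means that $d(U_0)=\delta-1$, that $p\in U$, and that $p$ is not the lower left corner of a $U$-interval. Therefore $(4,6),(5,6),(6,6)\notin U$, and at least one of $(3,6),(4,5)$ is not in $U$.

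Let $Y$ consist of $(4,6),(5,6),(6,6)$, of all vertices outside $U$ with $x\ge7$, and, if neither of them lies in $U$, of $(5,7)$ and $(6,7)$. Then $U_1=V(\Qc)\setminus Y$ satisfies $U_0\subsetneq U_1\subsetneq V(\Qc)$. We check that $U_1$ is closed for $\Qc$ by looking at the maximal inner intervals that meet $Y$.
\begin{itemize}
\item On those contained in $x\ge7$, the sets $U_1$ and $U$ agree.
\item The set $Y$ meets $[4,6]\times[5,6]$ in a long side, and it meets $[4,5]\times[3,6]$ and $[5,6]\times[5,7]$ in cross edges.
\item On $[5,8]\times[6,7]$ the sets $U_1$ and $U$ agree, unless exactly one of $(5,7),(6,7)$ lies in $U$. In that case, since $U$ is closed and $(5,6),(6,6)\notin U$, the whole lower side lies in $Y$.
\end{itemize}
So $U_1$ is closed, and Lemma~\ref{strata}(c) gives $d(U_0)\le\delta-2$, a contradiction. By Theorem~\ref{main}, $\Qc^+$ is prime. The same theorem shows that $K[\Pc]$ is Cohen--Macaulay.

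It remains to show that $K[\Pc]$ is not normal. Let $T$ consist of the vertices $(x,1)$ for $1\le x\le5$, $(x,6)$ for $1\le x\le4$, $(1,y)$ and $(5,y)$ for $2\le y\le5$, and $(2,2),(4,2),(2,5),(6,5)$. Let $T'$ be its mirror image. Define $\varphi\colon V\to\NN$ to be $1$ on $T\cup T'$, $2$ on $\{5,6,7,8\}\times\{6\}$, and $0$ elsewhere. A check cell by cell shows that $\varphi$ vanishes on $\Lambda_V$. No cell meets both $T$ and $T'$, so the indicator function $\chi$ of $T$ vanishes on $\Lambda_V$ modulo $2$.

Let $R\subset K[\ZZ^V/\Lambda_V]$ be obtained from $K[\Pc]$ by inverting the $x_v$ with $\varphi(v)=0$. The vertex $(4,6)$ slides successively to $(3,6)$, $(1,6)$, $(1,1)$, $(5,1)$, $(5,3)$ and $(5,5)$. Since $x_{45}x_{56}=x_{46}x_{55}$, the element $x_{56}$ is a unit times $x_{46}^2$. By symmetry $x_{86}$ is a unit times $x_{96}^2$. Also $(5,6)$ slides to $(8,6)$. Hence the square of $u=x_{46}/x_{96}$ lies in $R$.

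If $u$ were in $R$, it would be a monomial of $\varphi$-degree $0$, hence a Laurent monomial in the inverted variables. But such monomials have even $\chi$-degree, whereas that of $u$ is odd. So $R$, and therefore $K[\Pc]$, is not normal. A toric ideal with a squarefree initial ideal defines a normal ring \cite[Proposition 13.15]{St}, which gives the last assertion.
\end{proof}

\end{document}
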